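\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\up}{\Upsilon}
\newcommand{\Free}{\mathit{Free}}
\newcommand{\KL}{\mathrm{KL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal partitions of graphs without star forests\\ and related graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atminas proved that if a graph excludes a forest of $n$ stars with $k$ leaves each, its
seven complementations, a union of cliques and the complement of such a union, then it
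splits into boundedly many cliques and independent sets, with no two independent stars
with $2k-1$ leaves centred in one part and ending in another. We replace $2k-1$ by $2$,
which is best possible: between any two parts one can have a chain graph with a single
matching added or deleted. We also show that, for fixed sizes of the excluded stars and
cliques, the number of parts needed is $2^{2^{\Theta(n)}}$, both in our theorem and in
the original one.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A class of graphs is \emph{hereditary} if
it contains every induced subgraph of each of its members, and $\Free(\F)$ is the class of
graphs with no induced subgraph in $\F$. A vertex set is \emph{homogeneous} if it is a
clique or an independent set.

Several hereditary classes of slow growth can be described by a partition into boundedly
many homogeneous sets, with a simple bipartite graph between any two of them. In the work
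of Balogh, Bollob\'as and Weinreich~\cite{bbw} these bipartite graphs have bounded degree
or bounded co-degree. In the monotone griddings of permutations studied by Huczynska and
Vatter~\cite{hv} they are \emph{chain graphs}, that is, $2K_2$-free bipartite graphs, in
which the neighbourhoods on each side are nested. Atminas~\cite{atminas} found a partition
theorem that covers both situations, and this theorem is our subject.

We need some notation. The two sides of a bipartite graph $G=(A,B,E)$ are called
\emph{rows} and \emph{columns}, and induced copies must send rows to rows and columns to
columns. The bipartite complement is $\overline{G}^{bip}$. We write $\Lambda_k$ for the
star $K_{1,k}$ centred at a row, and $\up_k$ for the same star centred at a column. The
family $\F_{n,k}$ consists of the four graphs obtained from $nK_{1,k}$ by making the set of
centres homogeneous and the set of leaves homogeneous, together with their four
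complements. Put
\[
\C_{n,k,l}=\Free\bigl(\F_{n,k}\cup\{nK_l,\overline{nK_l}\}\bigr).
\]

\begin{theorem}[Atminas \cite{atminas}]\label{old}
There is $T=T(n,k,l)$ such that every graph in $\C_{n,k,l}$ has a partition into at most
$T$ homogeneous sets with a $(2\Lambda_{2k-1},2\up_{2k-1})$-free bipartite graph between
any two of them.
\end{theorem}

For $k=1$ the proof in \cite{atminas} gives $T\le 2^{2^{O(n\log n)}}$. For $k\ge2$ no
explicit bound is stated there. Our main result strengthens the structure between the
parts and also bounds their number.

\begin{theorem}\label{main}
For all $k,l$ there is $C=C(k,l)$ such that, for every $n$, every graph in $\C_{n,k,l}$
has a partition into at most $2^{2^{Cn}}$ homogeneous sets with the following property.
The bipartite graph between any two parts is obtained from a chain graph either by adding
a matching or by deleting a matching. In particular, it is $(2\Lambda_2,2\up_2)$-free.
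If $k=1$, then it is a chain graph.
\end{theorem}

The number $2$ cannot be lowered to $1$. Indeed, if $n,k\ge2$ and $l\ge3$, then every
matching $mK_2$ lies in $\C_{n,k,l}$, and in a partition of it into fewer than $\sqrt m$
parts some two edges have their ends in the same parts. The doubly exponential bound
cannot be lowered either, even if much larger stars are tolerated between the parts.

\begin{theorem}\label{lower}
For all $n\ge18$ and $s\ge1$ there is a graph in $\Free(\F_{n,1})$ for which every
partition into homogeneous sets with $(2\Lambda_s,2\up_s)$-free graphs between them has at
least $2^{2^{n/12-3}}$ parts.
\end{theorem}

We have $\Free(\F_{n,1})\subseteq\C_{n,k,l}$ whenever $l\ge2$. So for all fixed $k\ge1$ and
$l\ge2$, the least possible number of parts is $2^{2^{\Theta(n)}}$ in both
Theorem~\ref{old} and Theorem~\ref{main}.

There is also a consequence for graph classes. A \emph{chain partition} is a partition
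into homogeneous sets with chain graphs between them. Following Alecu, Alekseev, Atminas,
Lozin and Zamaraev~\cite{aaalz}, a class has \emph{bounded double-star partition number}
if, for some $T$ and $s$, each of its graphs has a partition into at most $T$ homogeneous
sets with $(2\Lambda_s,2\up_s)$-free graphs between them. We call $G'$ a
\emph{$d$-perturbation} of $G$ if the two graphs have the same vertices and the pairs on
which they differ form a graph of maximum degree at most $d$. In bipartite graphs only
row--column pairs may be changed.

\begin{corollary}\label{classes}
The following are equivalent for a hereditary class $\X$.
\begin{itemize}
\item[(a)] $\X\subseteq\C_{n,k,l}$ for some $n,k,l$.
\item[(b)] For some $d$ and $T$, every graph in $\X$ has a $d$-perturbation with a chain
partition into at most $T$ parts.
\item[(c)] For some $T$, every graph in $\X$ has a partition into at most $T$ homogeneous
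sets with $(2\Lambda_2,2\up_2)$-free graphs between them.
\item[(d)] $\X$ has bounded double-star partition number.
\end{itemize}
\end{corollary}

The equivalence of (a) and (d) is due to Atminas. Two further results are close to ours.
Alecu, Atminas, Lozin and Malyshev~\cite{aalm} showed that a $(2\Lambda_2,2\up_2)$-free
bipartite graph, which they call a quasi-chain graph, arises from a chain graph by adding
one matching and deleting another. Li~\cite{li} showed that a bipartite graph excluding
$nK_2$ and $\overline{nK_2}^{bip}$ has a complete or empty subgraph containing a
$2^{-O(n)}$ fraction of each side, and that this order is best possible.

Our proof keeps three ideas from \cite{atminas}: a breadth-first layering started at a
vertex of extreme degree, the merging of distant layers, and the colouring of exceptional
vertices by intervals. The induction in \cite{atminas} enlarges the forbidden stars at
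every step, and already for $k=1$ it branches into a number of pieces that grows with $n$.
We keep $k$ fixed and reduce the branching, in an amortised sense, to a constant. The tool
for this is a theorem on set systems, which we prove in Section~\ref{sec:sets}.
Section~\ref{sec:bip} treats bipartite graphs, and Section~\ref{sec:gen} proves
Theorem~\ref{main} and Corollary~\ref{classes}. Theorem~\ref{lower} is proved in
Section~\ref{sec:lower}, and Section~\ref{sec:con} lists what remains open.

\section{Set systems with members of large measure}\label{sec:sets}

Let $\cS$ be a family of subsets of a finite set $\Omega$. A set $U\subseteq\Omega$ is
\emph{shattered} if every subset of $U$ equals $S\cap U$ for some $S\in\cS$. A \emph{test
of size $r$} is a pair $(P,Q)$ of disjoint $r$-sets whose union is shattered. A set $S$
\emph{passes} the test if $P\subseteq S$ and $Q\cap S=\emptyset$.

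If all members of $\cS$ have measure at least $1/2$, the $\varepsilon$-net
theorem~\cite{hw} gives a hitting set whose size grows with the size of the largest
shattered set. We show that constantly many points suffice if the members they miss may
pass a test instead.

\begin{theorem}\label{sets}
For every $k$ there is $c_k$ with the following property. Let $\nu$ be a probability
measure on $\Omega$ with $\nu(S)\ge1/2$ for all $S\in\cS$. Then there are a set
$\Omega_0\subseteq\Omega$ with $|\Omega_0|\le c_k$ and a family of tests of size at least
$k$, at most $2^{24r}$ of each size $r$, such that every $S\in\cS$ meets $\Omega_0$ or
passes one of the tests.
\end{theorem}

\subsection{Free and tame measures}

All measures below are probability measures on $\Omega$. A \emph{$t$-sample} from $\mu$ is
a sequence of $t$ independent points with law $\mu$. A sequence is shattered if its
entries are distinct and form a shattered set. Let $a_t(\mu)$ be the probability that a
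$t$-sample from $\mu$ is shattered. A set $S$ is \emph{dense} on a sequence if it contains
at least a quarter of the entries. Throughout, $m$ is a power of two larger than a
suitable absolute constant.

\begin{definition}
A measure $\mu$ is \emph{$m$-free} if $a_m(\mu)\ge1-1/m$, and \emph{$m$-tame} if
$a_t(\mu)<e^{-9t}$ for $t=m^4$.
\end{definition}

\begin{observation}\label{subsample}
Suppose that $\mu'\le L\mu$ pointwise and $q\ge8Lr$. Then an $r$-sample from $\mu$
followed by an independent $r$-sample from $\mu'$ fails to be shattered with probability
at most $2(1-a_q(\mu))$.
\end{observation}

\begin{proof}
Write $\mu=L^{-1}\mu'+(1-L^{-1})\mu''$. Generate a $q$-sample from $\mu$ by drawing the
first $r$ entries directly, and by tossing a coin for each later entry to choose between
$\mu'$ and $\mu''$. The number of times $\mu'$ is chosen is binomial with mean at least
$7r$, so it is at least $r$ with probability at least $1/2$, by Chebyshev's inequality.
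Given this event, the first $r$ entries and the first $r$ entries drawn from $\mu'$ have
the law in the statement. If they are not shattered, then neither is the whole sample.
\end{proof}

The next lemma is proved by the symmetrisation argument of Vapnik and
Chervonenkis~\cite{vc}. We also use Pajor's lemma~\cite{pajor}: the number of distinct
traces of $\cS$ on a set is at most the number of shattered subsets of that set.

\begin{lemma}\label{tame}
If $\mu$ is $m$-tame, then with probability at least $1-1/m$ every $S\in\cS$ with
$\mu(S)\ge1/3$ is dense on an $m^5$-sample from $\mu$.
\end{lemma}

\begin{proof}
Put $t=m^4$ and $N=m^5$. Cutting a sample into blocks of length $t$ shows that
$a_s(\mu)\le a_t(\mu)^{\lfloor s/t\rfloor}\le e^{9t-9s}$ for all $s$. By Pajor's lemma, the
expected number of traces on a $2N$-sample is at most
$\sum_s\binom{2N}{s}e^{9t-9s}\le\exp(9t+2e^{-9}N)$.

Let $p$ be the probability that the conclusion fails, and take two independent
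$N$-samples. A fixed set of measure at least $1/3$ contains at least $0.3N$ entries of the
second sample with probability at least $1/2$. Hence, with probability at least $p/2$,
some $S\in\cS$ contains at least $N/20$ more entries of the second sample than of the
first. Now exchange the $i$th entries of the two samples with probability $1/2$,
independently for each $i$. This does not change their law. By Hoeffding's inequality, a
fixed trace has such an excess after the exchanges with probability at most $e^{-N/800}$.
Therefore $p\le2\exp(9t+2e^{-9}N-N/800)\le1/m$.
\end{proof}

For measures that are not tame we condition on some coordinates to make the next ones
nearly independent. This is the method of the information-theoretic de Finetti theorems,
see \cite{bh,bgk}. We write $\KL$ for relative entropy with natural logarithms, and put
$K=2e^{110}$.

\begin{lemma}\label{free}
If $\mu$ is not $m$-tame, then there is an $m$-free measure $\mu'\le K\mu$.
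\end{lemma}

\begin{proof}
Put $t=m^4$ and $q=16m$. Let $(u_1,\dots,u_t)$ be a $t$-sample from $\mu$ conditioned on
being shattered. Its law is invariant under permutations and has relative entropy at most
$9t$ with respect to $\mu^t$. Let $h_s$ be the expected relative entropy, with respect to
$\mu$, of the law of $u_{s+1}$ given $u_1,\dots,u_s$. The chain rule gives
$h_0+\dots+h_{t-1}\le9t$. By symmetry and convexity, $0\le h_0\le h_1\le\cdots$. So
$h_{t/2}\le18$, and there is $s\le t/2-q$ with $h_{s+q}-h_s\le36q/t$.

Let $\pi$ be the law of $(u_{s+1},\dots,u_{s+q})$ given $u_1,\dots,u_s$. All its
one-dimensional marginals are equal to some measure $\lambda$, so
$\KL(\pi\|\lambda^q)=\KL(\pi\|\mu^q)-q\KL(\lambda\|\mu)$. Taking expectations,
\[
\mathbb E\,\KL(\lambda\|\mu)=h_s\le18,\qquad
\mathbb E\,\KL(\pi\|\lambda^q)=\sum_{i=0}^{q-1}(h_{s+i}-h_s)\le\frac{36q^2}{t}.
\]
By Markov's inequality we can fix $u_1,\dots,u_s$ so that $\KL(\lambda\|\mu)\le54$ and
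$\KL(\pi\|\lambda^q)\le108q^2/t$. As $\pi$ is supported on shattered sequences, Jensen's
inequality gives $a_q(\lambda)\ge e^{-\KL(\pi\|\lambda^q)}\ge1-108q^2/t$.

Let $U=\{v:\lambda(v)\le e^{110}\mu(v)\}$. The points of $U$ contribute at least $-1$ to
$\KL(\lambda\|\mu)$, so $110\lambda(\Omega\setminus U)\le55$. Let $\mu'$ be $\lambda$
conditioned on $U$. Then $\mu'\le2\lambda$ and $\mu'\le K\mu$. By
Observation~\ref{subsample}, $1-a_m(\mu')\le216q^2/t\le1/m$.
\end{proof}

\subsection{Proof of Theorem~\ref{sets}}

Let $m_0$ be a power of $16$ that is large in terms of $k$, and put $m_{j+1}=m_j^2$.

\emph{A tree of measures.} The root is $\nu$, at level $0$. Every other node at level $j$
will be declared either a \emph{leaf}, and then it is $m_j$-tame, or \emph{internal}, and
then it is $m_j$-free.

Let $\mu$ be the root or an internal node, at level $j$. Start with the remainder
$\rho=\mu$, of mass $\theta=1$. While $\theta\ge Km_j^{-1/4}$ and $\rho$ is not
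$m_{j+1}$-tame, use Lemma~\ref{free} to write $\rho=K^{-1}\mu'+(1-K^{-1})\rho'$ with
$\mu'$ being $m_{j+1}$-free. Make $\mu'$ an internal child of $\mu$, of mass $\theta/K$,
and replace $(\rho,\theta)$ by $(\rho',(1-K^{-1})\theta)$. When this stops, make $\rho$ a
leaf child of mass $\theta$ if $\theta\ge Km_j^{-1/4}$, and discard it otherwise.

Thus $\mu$ is a convex combination of its children, each of mass at least $m_j^{-1/4}$,
and possibly one discarded measure of mass less than $Km_j^{-1/4}$. In particular $\mu$
has at most $m_j^{1/4}$ children, and each child $\mu'$ satisfies $\mu'\le m_j^{1/4}\mu$.
Level $j$ has at most $\prod_{i<j}m_i^{1/4}\le m_j^{1/4}$ nodes. The tree is finite,
because an $m$-free measure exists only if $m\le|\Omega|$. For $S\in\cS$, walk down from
the root, always moving to a child that gives $S$ the largest measure. The walk ends at a
leaf $\mu$ with
\begin{equation}\label{eq:leaf}
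\mu(S)\ge\frac12-K\sum_{j\ge0}m_j^{-1/4}\ge\frac13 .
\end{equation}

\emph{Samples.} For each node at level $j\ge1$, independently draw an $m_j^5$-sample from
its measure. Consider an edge from a node at level $j\ge1$ to a child, and cut both of
their samples into blocks of length $b_j=m_j^{1/2}$. A pair of blocks, one from each
sample, is \emph{good} if its concatenation is shattered. The parent is $m_j$-free, so by
Observation~\ref{subsample} each pair fails to be good with probability at most $2/m_j$.
Hence, except with probability at most $200/m_j$, at least $99\%$ of the pairs on this
edge are good. There are at most $m_j^{1/2}$ edges from level $j$ to level $j+1$, and
$\sum_{j\ge1}(200m_j^{-1/2}+m_j^{-3/4})<1$. So we can fix the samples so that at least
$99\%$ of the pairs are good on every such edge, and the conclusion of Lemma~\ref{tame}
holds at every leaf.

\emph{Tests.} Let $\Omega_0$ consist of the entries of the samples at level $1$. Its size
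is bounded in terms of $k$. For every good pair on an edge from level $j$ to level $j+1$,
take all tests $(P,Q)$ of size $r_j=b_j/8\ge k$ with $P$ in the child's block and $Q$ in
the parent's block. The number of tests of size $r_j$ is at most
\[
m_j^{1/2}\cdot m_j^{15}\cdot4^{b_j}=b_j^{31}4^{b_j}\le8^{b_j}=2^{24r_j}.
\]

Let $S\in\cS$ be disjoint from $\Omega_0$. By \eqref{eq:leaf} it is dense on the sample of
some leaf, but it is dense on no sample at level $1$. So there is an edge, from some level
$j\ge1$ to level $j+1$, such that $S$ is dense on the child's sample and not on the
parent's. At least one eighth of the child's blocks have at least $r_j$ entries in $S$,
and at least one eighth of the parent's blocks have at least $r_j$ entries outside $S$.
Since $1/64>1/100$, two such blocks form a good pair, and $S$ passes one of its tests.
\qed

\section{Bipartite graphs without star forests and their complements}\label{sec:bip}

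Fix $k\ge1$ and put $\kappa=4k(k-1)$. We use two parameters of a bipartite graph $G$. For
each of the four graphs $a\Lambda_k$, $a\up_k$, $\overline{a\Lambda_k}^{bip}$,
$\overline{a\up_k}^{bip}$, take the largest $a\ge0$ for which $G$ contains it. Let
$\sigma(G)$ be the sum of these four numbers.

\begin{definition}
The \emph{weight} $w(G)$ is the least positive integer $w$ such that $G$ has a
$\kappa w$-perturbation in which the rows and the columns can each be partitioned into at
most $2^w-1$ classes, with a chain graph between every row class and every column class.
\end{definition}

The aim of this section is the following bound.

\begin{theorem}\label{bip}
There is $M=M(k)$ such that $w(G)\le M^{\sigma(G)}$ for every bipartite graph $G$.
\end{theorem}

Both parameters are unchanged by bipartite complementation and by exchanging rows with
columns, and neither increases in induced subgraphs. We use these symmetries freely. A
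\emph{rectangle} $X\times Y$ is given by a set $X$ of rows and a set $Y$ of columns, and
$w(X,Y)$ and $\sigma(X,Y)$ refer to the subgraph it induces. A rectangle has weight $1$ if
it has at most one row, at most one column, or maximum degree less than $k$. Two vertex
sets are \emph{joined} if all edges between them are present, and \emph{co-joined} if none
is.

\subsection{Covering by rectangles}

\begin{lemma}\label{cover}
If $X\times Y$ is the union of rectangles of weights $w_1,\dots,w_p$, where $p\ge1$, then
$w(X,Y)\le w_1+\dots+w_p$.
\end{lemma}

\begin{proof}
We may assume that $X$ and $Y$ are nonempty. Label each vertex by the vector whose $i$th
entry is the number of its class in the $i$th rectangle, or $0$ if the vertex is not in
that rectangle. The zero vector does not occur, so there are at most
$2^{w_1+\dots+w_p}-1$ labels on each side. The product of a nonempty row class and a
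nonempty column class of this labelling lies within one pair of classes of one of the
rectangles. On this product use the perturbation of that rectangle. Each vertex is then in
at most $\kappa(w_1+\dots+w_p)$ changed pairs.
\end{proof}

\begin{observation}\label{sparse}
If every row of $X$ has at most $D$ neighbours in $Y$, then at most $2kD\sigma(G)$ columns
of $Y$ have $k$ or more neighbours in $X$.
\end{observation}

\begin{proof}
We may assume that $D\ge1$. For each such column choose $k$ neighbours in $X$, and draw an
arc to every other such column adjacent to one of them. Out-degrees are at most $k(D-1)$,
so this digraph has a proper colouring with at most $2k(D-1)+1\le2kD$ colours. A colour
class of size $a$, with its chosen neighbours, induces $a\up_k$.
\end{proof}

Call a rectangle \emph{$g$-reduced} if $\sigma(X,Y)\le\sigma(G)-g$. We find reduced
rectangles as follows. Suppose that $G$ contains a copy of $a\Lambda_k$ whose rows are
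co-joined to $Y$ and whose columns are co-joined to $X$. This copy is disjoint from the
rectangle and extends every forest of copies of $\Lambda_k$ inside it. So the first of the
four numbers defining $\sigma$ drops by at least $a$. The other three cases are symmetric.

For rows $u,u'$, write $u\to u'$ if $|N(u')\setminus N(u)|\ge2k-1$.

\begin{lemma}\label{arc}
If $u\to u'$, then $A\times(N(u)\setminus N(u'))$ is the union of at most $4^k$ rectangles
that are $1$-reduced.
\end{lemma}

\begin{proof}
Put $Y=N(u)\setminus N(u')$ and fix a set $Z$ of $2k-1$ columns in $N(u')\setminus N(u)$.
Every row is joined or co-joined to some $k$-subset $Z'$ of $Z$. If $X$ is the set of rows
co-joined to $Z'$, then the star on $u'$ and $Z'$ shows that $X\times Y$ is $1$-reduced.
If $X$ is the set of rows joined to $Z'$, use the complemented star on $u$ and $Z'$. This
gives $2\binom{2k-1}{k}\le4^k$ rectangles.
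\end{proof}

\begin{lemma}\label{test}
Let $P,Q$ be disjoint sets of $r$ columns each, whose union is shattered by the
neighbourhoods of the rows. Let $X$ be the set of rows joined to $P$ and co-joined to $Q$,
and put $g=\lfloor r/k\rfloor$. Then $X\times B$ is the union of $2^g$ rectangles that are
$g$-reduced.
\end{lemma}

\begin{proof}
Choose disjoint $k$-sets $P_1,\dots,P_g\subseteq P$ and $Q_1,\dots,Q_g\subseteq Q$, and rows
$x_1,\dots,x_g$ with $N(x_i)\cap(P\cup Q)=(P\setminus P_i)\cup Q_i$. For
$I\subseteq\{1,\dots,g\}$, let $Y_I$ be the set of columns adjacent to $x_i$ exactly when
$i\in I$. The rows $x_i$ and sets $Q_i$ with $i\notin I$ induce $(g-|I|)\Lambda_k$, and are
co-joined to $Y_I$ and $X$ respectively. The rows $x_i$ and sets $P_i$ with $i\in I$ induce
$\overline{|I|\Lambda_k}^{bip}$, and are joined to $Y_I$ and $X$ respectively. Hence
$X\times Y_I$ is $g$-reduced.
\end{proof}

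\subsection{From neighbourhoods to whole rectangles}

We prove Theorem~\ref{bip} by induction on $\sigma(G)$. If $\sigma(G)=0$, then all degrees
are less than $k$ and $w(G)=1$. For the rest of this section, let $G=(A,B,E)$ have
$\sigma(G)=\sigma\ge1$, let $M\ge2^{24k+2}$, and assume that $w(H)\le M^{\sigma(H)}$ whenever
$\sigma(H)<\sigma$. Put
\[
F=M^{\sigma-1}.
\]
For $g\ge1$, a $g$-reduced rectangle has weight at most $M^{1-g}F$. Also $\sigma^2\le4F$.
\emph{Constants implied by $O(\cdot)$ in this section depend on $k$ only, and not on $M$,
$\sigma$ or $G$.} It is enough to prove $w(G)=O(F)$, since $M$ can then be chosen larger
than the implied constant.

The next lemma is an analogue of the local-to-global theorem for colouring
tournaments~\cite{hltw}. What matters here is that it loses only a constant factor.

\begin{lemma}\label{local}
Let $W\ge F$. If $w(X,Y\cap N(u))\le W$ for every $u\in X$, then $w(X,Y)=O(W)$. The same
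holds if $w(X,Y\setminus N(u))\le W$ for every $u\in X$.
\end{lemma}

\begin{proof}
By complementation it suffices to prove the first statement. Let $Y_0$ be the set of
columns of $Y$ with fewer than $k$ neighbours in $X$. By Observation~\ref{sparse} with the
sides exchanged, at most $2k^2\sigma$ rows of $X$ have $k$ or more neighbours in $Y_0$.
Treating each of these rows as a separate rectangle gives $w(X,Y_0)\le2k^2\sigma+1=O(F)$.

Put $Y_1=Y\setminus Y_0$, and assume that it is nonempty. Let $v\in Y_1$ have neighbours
$u_1,\dots,u_k$ in $X$. The star on these vertices shows that
$(X\setminus N(v))\times(Y_1\setminus\bigcup_iN(u_i))$ is $1$-reduced. By Lemma~\ref{cover},
\begin{equation}\label{eq:col}
w(X\setminus N(v),Y_1)\le kW+F\qquad\text{for every }v\in Y_1 .
\end{equation}

By the minimax theorem, one of the following holds.
\begin{itemize}
\item[(i)] Some probability measure on $\Omega=X$ gives measure at least $1/2$ to
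$N(y)\cap X$ for all $y\in Y_1$.
\item[(ii)] Some probability measure on $\Omega=Y_1$ gives measure at least $1/2$ to
$Y_1\setminus N(x)$ for all $x\in X$.
\end{itemize}
Apply Theorem~\ref{sets} to the corresponding set system. The vertices whose sets meet
$\Omega_0$ are covered by at most $c_k$ rectangles of weight $O(W)$. This follows from the
hypothesis in case (i), and from \eqref{eq:col} in case (ii). The vertices whose sets pass
a given test of size $r$ span, with the opposite side, a rectangle of weight at most
$2^gM^{1-g}F$, where $g=\lfloor r/k\rfloor\ge1$. This follows from Lemma~\ref{test}, with
the sides exchanged in case (i), and with $P$ and $Q$ exchanged in case (ii). At most
$2^{24k(g+1)}$ tests have a given value of $g$, so the tests contribute at most
\[
\sum_{g\ge1}2^{24k(g+1)}\,2^gM^{1-g}F
=2^{48k+1}F\sum_{g\ge1}\Bigl(\frac{2^{24k+1}}{M}\Bigr)^{g-1}\le2^{48k+2}F .
\]
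Lemma~\ref{cover} completes the proof.
\end{proof}

\subsection{Layering the rows}

We divide $A$ into nonempty layers $L_1,\dots,L_m$. Among the rows not yet used choose one
of maximum degree, call it a \emph{root}, and let it form the next layer by itself. After
forming a layer $L_i$, let $L_{i+1}$ consist of the unused rows $u'$ such that $u\to u'$
for some $u\in L_i$. If there are none, start again with a new root, until all rows are
used. By construction,
\begin{equation}\label{eq:far}
|N(x')\setminus N(x)|\le2k-2\qquad\text{if }x\in L_i,\ x'\in L_j,\ j\ge i+2 .
\end{equation}
For an interval $J$ of integers, let $L_J$ be the union of the layers with index in $J$.

For a column $y$, let $\alpha(y)$ be the least $i$ such that $y$ has at least $k$
non-neighbours in $L_1\cup\dots\cup L_i$, or $m+1$ if there is no such $i$. Let $\beta(y)$
be the least $i\ge\alpha(y)$ such that $y$ has fewer than $k$ neighbours in the layers of
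index greater than $i$. Thus $y$ has fewer than $k$ non-neighbours before layer
$\alpha(y)$, and fewer than $k$ neighbours after layer $\beta(y)$. Put
\[
J(y)=\{\alpha(y)-k-1,\dots,\beta(y)+k+1\}.
\]

\begin{lemma}\label{merge}
Let $J_1<\dots<J_p$ be disjoint intervals, and let $Y_1,\dots,Y_p$ be sets of columns with
$J(y)\subseteq J_h$ for all $y\in Y_h$. Then
\[
w(A,Y_1\cup\dots\cup Y_p)\le1+\max_hw(L_{J_h},Y_h).
\]
\end{lemma}

\begin{proof}
Change the graph so that each $Y_h$ is joined to all layers before $J_h$ and co-joined to
all layers after $J_h$. Each column is in at most $2(k-1)\le\kappa$ changed pairs.

Now fix a row $x\in L_i$. If an edge $xy$ is deleted, then $\beta(y)<i-k-1$. So the $k$
layers $L_{i-k-1},\dots,L_{i-2}$ exist and come after layer $\beta(y)$. Fix one row in each
of them, independently of $y$. One of these rows is non-adjacent to $y$, so by
\eqref{eq:far} there are at most $k(2k-2)$ such columns $y$. Similarly, if an edge $xy$ is
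added, then $i+k+1<\alpha(y)\le m+1$. Then $y$ is adjacent to one of $k$ fixed rows from
$L_{i+2},\dots,L_{i+k+1}$, and again there are at most $k(2k-2)$ such columns. Hence we
have made a $\kappa$-perturbation.

Inside each rectangle $L_{J_h}\times Y_h$, use the perturbation and the classes that
witness its weight. Number the classes on each side, merge classes with equal numbers over
all $h$, and put the remaining rows in the first row class. Columns from different sets
$Y_h$ now have nested neighbourhoods. Two columns from the same $Y_h$ and the same class
agree outside $L_{J_h}$, and so have nested neighbourhoods within each row class. Thus
every pair of classes induces a chain graph.
\end{proof}

Call a column $y$ \emph{long} if $\beta(y)\ge\alpha(y)+2$, and \emph{short} otherwise.

\begin{lemma}\label{long}
The set $B'$ of long columns satisfies $w(A,B')=O(F)$.
\end{lemma}

\begin{proof}
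Fix $i$, and let $Z$ be the set of columns with $\alpha(y)<i<\beta(y)$. Let $X^-$ and $X^+$
be the unions of the layers before and after $L_i$. Each column of $Z$ has at least $k$
non-neighbours in $X^-$ and at least $k$ neighbours in $X^+$. For $x\in X^-$, every row of
$X^+$ has at most $2k-2$ neighbours in $Z\setminus N(x)$, by \eqref{eq:far}. So
Observation~\ref{sparse} gives $|Z\setminus N(x)|\le4k^2\sigma$. Applying the observation
again, to the complement of $X^-\times Z$, gives $|Z|\le8k^3\sigma^2$.

If $y$ is long, every element of $J(y)$ is within distance $k+2$ of an integer strictly
between $\alpha(y)$ and $\beta(y)$. Hence each integer lies in $J(y)$ for at most
$8k^3(2k+5)\sigma^2$ long columns $y$. As interval graphs are perfect, we can split $B'$
into $O(\sigma^2)$ sets, in each of which the intervals $J(y)$ are disjoint. Apply
Lemma~\ref{merge} to such a set, with each $Y_h$ a single column. It shows that the set
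has weight at most $2$ against $A$. So $w(A,B')=O(\sigma^2)=O(F)$.
\end{proof}

Let $B_i$ be the set of short columns with $\alpha(y)=i$, and put
$I_i=\{i-k-1,\dots,i+k+2\}$. Then $J(y)\subseteq I_i$ for all $y\in B_i$. In the next proof
we assign a column to an arc of a shortest path, as Klingelhoefer and Newman~\cite{kn} do
with the vertices of a tournament.

\begin{lemma}\label{short}
If $L_j$ is a layer with $j\in I_i$, then $w(L_j,B_i)=O(F)$.
\end{lemma}

\begin{proof}
Let $\rho$ be the last root in a layer of index at most $j$, and say that it forms
$L_{j_0}$. For each $u\in L_j$ there is a path $\rho=u_{j_0}\to\dots\to u_j=u$ with
$u_t\in L_t$. Put $e=\min(i,j)-k$, so that $j-e\le2k+2$. If $j_0\le e$, let $Y^1=B_i$.
Otherwise let $Y^1=B_i\cap N(\rho)$. In both cases put $Y^0=B_i\setminus Y^1$.

Fix $u\in L_j$ with such a path, and let $y\in Y^1\setminus N(u)$. If $j_0\le e$, then $y$
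is adjacent to one of $u_e,\dots,u_{e+k-1}$, because these $k$ rows come before layer
$\alpha(y)=i$. If $j_0>e$, then $y$ is adjacent to $u_{j_0}$. As $y$ is not adjacent to
$u_j$, in either case $y\in N(u_t)\setminus N(u_{t+1})$ for some $t$ with
$\max(e,j_0)\le t<j$. By Lemmas~\ref{arc} and~\ref{cover},
\[
w(L_j,Y^1\setminus N(u))\le(2k+2)4^kF .
\]

Next, $Y^0\cap N(u)\subseteq N(u)\setminus N(\rho)$. Either the latter set has at most
$2k-2$ columns, or else $u\to\rho$, because the degree of $\rho$ is at least that of $u$.
Using single columns in the first case and Lemma~\ref{arc} in the second, we get
\[
w(L_j,Y^0\cap N(u))\le4^kF .
\]
Both bounds hold for every $u\in L_j$. By Lemma~\ref{local}, both $L_j\times Y^1$ and
$L_j\times Y^0$ have weight $O(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bip}]
The interval $I_i$ has $2k+4$ elements, so Lemmas~\ref{short} and~\ref{cover} give
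$w(L_{I_i},B_i)=O(F)$. The intervals $I_i$ with $i$ in one residue class modulo $2k+4$ are
disjoint. By Lemma~\ref{merge}, the union of the corresponding sets $B_i$ has weight $O(F)$
against $A$. Adding up over the $2k+4$ residue classes and the long columns
(Lemma~\ref{long}) gives $w(G)=O(F)$, which completes the induction.
\end{proof}

\section{General graphs without star forests and related graphs}\label{sec:gen}

In this section implied constants depend on $k$ and $l$. We first need a partition into
homogeneous sets. Its existence is known, see \cite{atminas}, but we need the number of
sets to be singly exponential in $n$. We use the following case of a theorem of Chudnovsky
and Seymour.

\begin{theorem}[\cite{cs}]\label{split}
For every $l$ there is $p$ such that the vertices of every graph in
$\Free(lK_l,\overline{lK_l})$ can be partitioned into a set with no clique of size $p$ and
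a set with no independent set of size $p$.
\end{theorem}

\begin{lemma}\label{cochrom}
Every graph in $\C_{n,k,l}$ has a partition into $2^{O(n)}$ homogeneous sets.
\end{lemma}

\begin{proof}
Since $\C_{n,k,1}\subseteq\C_{n,k,2}$, we may assume that $l\ge2$. For a graph $G$, let $a$
and $b$ be the largest integers such that $G$ contains $aK_l$ and $\overline{bK_l}$ as
induced subgraphs. We claim that $V(G)$ splits into at most $(2^{l^2}+l^2)^{a+b}$ sets
inducing graphs in $\Free(lK_l,\overline{lK_l})$.

If $G$ itself is not in this class, we may assume by complementation that some set $U$
induces $lK_l$. Split $U$ into singletons, and classify the other vertices by their
neighbourhoods in $U$. Each class is either co-joined to one of the $l$ cliques, or joined
to an independent set with one vertex in each clique. So $a+b$ is smaller on every class,
and it is zero on singletons. The claim follows by induction.

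For $G\in\C_{n,k,l}$ we have $a+b<2n$. By Theorem~\ref{split} and complementation, it
remains to show that a $(K_p,nK_{1,k})$-free graph has chromatic number bounded by a
polynomial in $n$, for fixed $k$ and $p$. Let $\chi_p$ be the largest such chromatic
number, so that $\chi_2=1$. Take a maximal induced forest of copies of $K_{1,k}$. It has
fewer than $n(k+1)$ vertices, and the neighbourhood of each of them is $K_{p-1}$-free. The
vertices in none of these neighbourhoods induce a $(K_p,K_{1,k})$-free graph, whose
degrees are less than the Ramsey number $R(k,p)$. Hence
$\chi_p\le n(k+1)\chi_{p-1}+R(k,p)$, as required.
\end{proof}

\begin{lemma}\label{perturb}
Every $G\in\C_{n,k,l}$ has a $d$-perturbation with a chain partition into at most
$2^{2^{O(n)}}$ parts, where $d\le2^{O(n)}$. If $k=1$, we may take $d=0$.
\end{lemma}

\begin{proof}
Partition $G$ into $z\le2^{O(n)}$ homogeneous sets. A copy of $n\Lambda_k$, of $n\up_k$ or
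of one of their bipartite complements between two of these sets would induce a member of
$\F_{n,k}$. So the bipartite graph between any two sets has $\sigma<4n$, and by
Theorem~\ref{bip} it has weight at most $W=M^{4n}$. Perform all the corresponding
perturbations, and take the common refinement of all the corresponding partitions. This
gives a $z\kappa W$-perturbation with a chain partition into at most $z2^{zW}$ parts.
Finally, $\kappa=0$ when $k=1$.
\end{proof}

A last refinement turns a perturbation into matchings. The labelling is of the kind used
for homomorphisms of edge-coloured graphs~\cite{am}.

\begin{lemma}\label{matchings}
Suppose that $G$ has a $d$-perturbation $G'$ with a chain partition into $t$ parts. Then
$G$ has a partition into at most $t(d^2+1)2^{d^2+1}$ homogeneous sets such that the graph
between any two of them is a chain graph with a matching added or a matching deleted. Any
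such bipartite graph is $(2\Lambda_2,2\up_2)$-free.
\end{lemma}

\begin{proof}
Let $D$ be the graph of pairs on which $G$ and $G'$ differ. Call an edge of $D$
\emph{positive} if it is an edge of $G$. Colour the vertices with $d^2+1$ colours so that
vertices at distance $1$ or $2$ in $D$ get different colours. Label each vertex by its part
in $G'$, its colour, and the set of colours that it sees along positive edges. The new
parts are the label classes.

No new part contains an edge of $D$, so the new parts are homogeneous in $G$. Let $U,U'$
be two of them, and let $c$ be the colour of $U'$. The graph $G'$ is a chain graph between
$U$ and $U'$. The edges of $D$ between them form a matching, since each vertex has at most
one $D$-neighbour of each colour. If one of these edges is positive, then every vertex of
$U$ reaches its unique $D$-neighbour of colour $c$ by a positive edge. So either all edges
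of the matching are positive or none is.

For the last statement, let $x,x'$ lie on the same side, with the neighbourhood of $x$
contained in that of $x'$ in the chain graph. After adding a matching, or after deleting
one, $x$ has at most one neighbour that is not adjacent to $x'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $k=1$, use Lemma~\ref{perturb}. Otherwise combine Lemmas~\ref{perturb}
and~\ref{matchings}. As $d\le2^{O(n)}$, the number of parts remains at most
$2^{2^{O(n)}}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{classes}]
Lemma~\ref{perturb} shows that (a) implies (b), and Lemma~\ref{matchings} shows that (b)
implies (c). Clearly (c) implies (d). That (d) implies (a) is part of
\cite[Theorem~1.3]{atminas}.
\end{proof}

\section{Graphs that need doubly exponentially many parts}\label{sec:lower}

The construction has many blocks, each of which must be split in many independent ways. A
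Ramsey graph on the blocks ensures that a homogeneous set meets only a few of them, and
this rules out the graphs of $\F_{n,1}$.

\begin{proof}[Proof of Theorem~\ref{lower}]
Put $q=\lfloor n/6\rfloor\ge3$ and $z=\lfloor2^{q/2}\rfloor$, so that $z\ge2^{n/12-2}$. By
the bound of Erd\H{o}s~\cite{erdos}, there is a graph $H$ on $\{1,\dots,z\}$ with no
homogeneous set of size $q$.

The graph $G$ has independent sets $A_1,\dots,A_z$ and $B_1,\dots,B_z$, called
\emph{blocks}. Each block contains $s2^z$ vertices of each \emph{type} in $\{0,1\}^z$. If
$ii'\in E(H)$, then $A_i$ is joined to $A_{i'}$ and $B_i$ is joined to $B_{i'}$. Otherwise
these pairs of blocks are co-joined. A vertex of type $\xi$ in $A_i$ is adjacent to a
vertex of type $\eta$ in $B_j$ exactly when $\xi_j\ne\eta_i$. Write $A=\bigcup_iA_i$ and
$B=\bigcup_jB_j$.

We first show that $G\in\Free(\F_{n,1})$. Let $P,Q$ be disjoint homogeneous sets. Each of
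them meets fewer than $q$ blocks of $A$ and fewer than $q$ blocks of $B$. Consider the
adjacency matrix between $P$ and $Q$ over the field with two elements. Its submatrices on
$(P\cap A)\times(Q\cap A)$ and $(P\cap B)\times(Q\cap B)$ have fewer than $q$ distinct rows,
and so have rank at most $q-1$. The submatrix on $(P\cap A)\times(Q\cap B)$ has entries
$\xi_j+\eta_i$. It is the sum of a matrix with fewer than $q$ distinct columns and a matrix
with fewer than $q$ distinct rows, so it has rank at most $2(q-1)$. The same holds for
$(P\cap B)\times(Q\cap A)$. The whole matrix therefore has rank at most $6(q-1)<n-1$. On
the other hand, each graph in $\F_{n,1}$ consists of two homogeneous $n$-sets whose
adjacency matrix is the identity or its complement, and this has rank at least $n-1$.

Now take a partition of $G$ into fewer than $2^{z/2}$ homogeneous sets. In each block,
assign every type to a part containing at least $s$ vertices of that type from the block.
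For each block, some part is assigned more than $2^{z/2}$ types. These types are
non-constant in more than $z/2$ coordinates, which we call \emph{active} for the block.
Thus $j$ is active for $A_i$ for more than half of the pairs $(i,j)$, and $i$ is active
for $B_j$ for more than half of the pairs $(i,j)$. Choose a pair with both properties.

One part $U$ then contains $s$ vertices of $A_i$ with $\xi_j=0$ and $s$ with $\xi_j=1$. One
part $U'$ contains $s$ vertices of $B_j$ with $\eta_i=0$ and $s$ with $\eta_i=1$. These $4s$
vertices induce $2K_{s,s}$. Since the parts are homogeneous, $U\ne U'$, and the graph
between them contains both $2\Lambda_s$ and $2\up_s$. So every partition as in the theorem
has at least $2^{z/2}\ge2^{2^{n/12-3}}$ parts.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:con}

Theorems~\ref{main} and~\ref{lower} determine the smallest double stars that can be
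excluded between the parts, and the order of $\log\log T$ as a function of $n$. They do not
determine how $T$ depends on $k$ and $l$, and we have made no attempt to optimise
$C(k,l)$. The order of $\log\log T$ when all three parameters grow is left open.

The construction in Section~\ref{sec:lower} relies on edges inside $A$ and inside $B$, so
it says nothing about bipartite graphs. For bipartite graphs excluding $nK_2$ and
$\overline{nK_2}^{bip}$, Theorem~\ref{bip} gives a chain partition into $2^{2^{O(n)}}$
parts. A chain graph has a complete or empty subgraph containing half of each side, so the
examples of Li~\cite{li} show that $2^{\Omega(n)}$ parts can be necessary. It would be
interesting to know whether $2^{O(n)}$ parts always suffice in the bipartite case.

\begin{thebibliography}{99}

\bibitem{aaalz} B.~Alecu, V.~E.~Alekseev, A.~Atminas, V.~Lozin and V.~Zamaraev, Graph
parameters, implicit representations and factorial properties, arXiv:2303.04453.

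\bibitem{aalm} B.~Alecu, A.~Atminas, V.~Lozin and D.~Malyshev, Combinatorics and algorithms
for quasi-chain graphs, arXiv:2104.04471.

\bibitem{am} N.~Alon and T.~H.~Marshall, Homomorphisms of edge-colored graphs and Coxeter
groups, \emph{J. Algebraic Combin.} 8 (1998), 5--13.

\bibitem{atminas} A.~Atminas, Classes of graphs without star forests and related graphs,
arXiv:1711.01483.

\bibitem{bbw} J.~Balogh, B.~Bollob\'as and D.~Weinreich, A jump to the Bell number for
hereditary graph properties, \emph{J. Combin. Theory Ser. B} 95 (2005), 29--48.

\bibitem{bgk} M.~Berta, L.~Gavalakis and I.~Kontoyiannis, A third information-theoretic
approach to finite de Finetti theorems, arXiv:2304.05360.

\bibitem{bh} F.~G.~S.~L.~Brand\~ao and A.~W.~Harrow, Product-state approximations to
quantum ground states, arXiv:1310.0017.

\bibitem{cs} M.~Chudnovsky and P.~Seymour, Extending the Gy\'arf\'as--Sumner conjecture,
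\emph{J. Combin. Theory Ser. B} 105 (2014), 11--16.

\bibitem{erdos} P.~Erd\H{o}s, Some remarks on the theory of graphs, \emph{Bull. Amer. Math.
Soc.} 53 (1947), 292--294.

\bibitem{hltw} A.~Harutyunyan, T.-N.~Le, S.~Thomass\'e and H.~Wu, Coloring tournaments:
from local to global, arXiv:1702.01607.

\bibitem{hw} D.~Haussler and E.~Welzl, $\varepsilon$-nets and simplex range queries,
\emph{Discrete Comput. Geom.} 2 (1987), 127--151.

\bibitem{hv} S.~Huczynska and V.~Vatter, Grid classes and the Fibonacci dichotomy for
restricted permutations, \emph{Electron. J. Combin.} 13 (2006), R54.

\bibitem{kn} F.~Klingelhoefer and A.~Newman, Coloring tournaments with few colors:
algorithms and complexity, arXiv:2305.02922.

\bibitem{li} S.~Li, A note on matchings and co-matchings in bipartite graphs,
arXiv:2607.23928.

\bibitem{pajor} A.~Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}, Hermann,
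Paris, 1985.

\bibitem{vc} V.~N.~Vapnik and A.~Ya.~Chervonenkis, On the uniform convergence of relative
frequencies of events to their probabilities, \emph{Theory Probab. Appl.} 16 (1971),
264--280.

\end{thebibliography}

\end{document}
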